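\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Stability theorem for real analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bekka, Koike, Ohmoto, Shiota and Tanabe found that Whitney umbrellas and swallowtails obstruct the $C^\omega$ stability of proper maps. We show that there is no other obstruction: \emph{a proper $C^\omega$ map is $C^\omega$ stable if and only if it is $C^\infty$ stable and has neither of these singularities}. This is also equivalent to the global solvability of Mather's infinitesimal equation by analytic vector fields. Consequently, the $C^\omega$-nice range consists exactly of the pairs $(m,n)$ with $n\le 2$ or $n\ge 2m$. We also prove that the two obstructions persist without any properness assumption.
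\end{abstract}

\maketitle

\section{Introduction}

J.~N.~Mather \cite{MatherII,MatherV} proved that a proper $C^\infty$ map is $C^\infty$ stable exactly when it is infinitesimally stable, and that this can be tested on its multi-germs. The real analytic version of the problem was taken up by K.~Bekka, S.~Koike, T.~Ohmoto, M.~Shiota and M.~Tanabe \cite{BKOST}, following a special case treated by Shiota \cite[Fact 3.8]{Shiota}. Let $M$ and $N$ be $C^\omega$ manifolds of dimensions $m$ and $n$. The main theorem of \cite{BKOST} states that a proper, $C^\infty$ stable $C^\omega$ map $M\to N$ fails to be $C^\omega$ stable when $m<n$ and it is not an immersion, and when $m\ge n$ and it has a swallowtail. The question of a sufficient condition is left open there, including the dimension pairs $(m,1)$, $(m,2)$ and $(m,2m)$; see \cite[\S 3.3]{BKOST}.

In the present paper we determine all proper $C^\omega$ stable maps, in all dimensions.

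\begin{theorem}\label{main}
For a proper $C^\omega$ map $f\colon M\to N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is $C^\omega$ stable.
\item[(b)] Every $C^\omega$ vector field along $f$ has the form $df\circ\xi+\eta\circ f$, where $\xi$ and $\eta$ are $C^\omega$ vector fields on $M$ and $N$.
\item[(c)] $f$ is $C^\infty$ stable; moreover it is an immersion if $m<n$, and has no swallowtail if $m\ge n$.
\item[(d)] $f$ is $C^\infty$ stable, and each point where $\operatorname{rank}df<\min(m,n)$ is a fold or a cusp $(m\ge n)$, or is of type $\II_{2,2}$ $(m=n\ge4)$.
\end{enumerate}
If these conditions hold, then every $C^\omega$ map which is $C^\infty$ equivalent to $f$ is $C^\omega$ equivalent to $f$. If $f$ is $C^\infty$ stable and they fail, then every neighborhood of $f$ meets continuum many $C^\omega$ equivalence classes.
\end{theorem}

By \cite{BKOST}, solving the equation in (b) for germs does not suffice for $C^\omega$ stability. Theorem \ref{main} shows that solving it globally is the right condition. The theorem also determines the $C^\omega$-nice range (Corollary \ref{nice}).

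Our second result removes both standing hypotheses, properness and $C^\infty$ stability, from the theorem of \cite{BKOST}. Write $\Sigma(f)$ for the set of points where $df$ is not surjective; thus $\Sigma(f)=M$ if $m<n$.

\begin{theorem}\label{main2}
For an arbitrary $C^\omega$ map $f\colon M\to N$, condition {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to
\begin{enumerate}
\item[(S)] $f$ is locally stable, $f|_{\Sigma(f)}$ is proper, and $f$ has no Whitney umbrella and no swallowtail.
\end{enumerate}
In particular, for $m<n$ the $C^\omega$ stable maps are exactly the proper immersions with normal crossings.
\end{theorem}

For non-proper functions, (b) does not imply (a), even in the presence of $C^\infty$ stability (\S\ref{remark}).

The proof of sufficiency combines Mather's method of integrating vector fields with Cartan's Theorem B; for a related use of Cartan's theorems in the right equivalence of functions, see \cite{FS}. The main point is that, for the germs in (d), \emph{every complex critical point with a real value is real}. This makes a certain direct image sheaf coherent. For necessity we follow the idea of \cite{BKOST} of altering the shank of the umbrella away from the critical values. We replace the surgery used there by an explicit perturbation, which we detect by a countable invariant. The theorem of \cite{BKOST} is not used in our proofs.

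\section{Preliminaries}

\subsection{$C^\omega$ stability}\label{forms}

The manifolds $M$ and $N$ are second countable and without boundary, and $m,n\ge1$. Mapping spaces carry the Whitney $C^\infty$-topology. Its \emph{basic open sets of order $r$} are the sets $\{g: j^rg(M)\subset O\}$ with $O\subset J^r(M,N)$ open and $r<\infty$.

\begin{definition}
Maps $f,g\colon M\to N$ are \emph{$C^\omega$ equivalent} if $g=\tau\circ f\circ\sigma^{-1}$ with $C^\omega$ diffeomorphisms $\sigma,\tau$. A $C^\omega$ map is \emph{$C^\omega$ stable} if it has a neighborhood whose $C^\omega$ members are all $C^\omega$ equivalent to it. The $C^\infty$ notions are defined likewise.
\end{definition}

Put $\Delta(f)=f(\Sigma(f))$. Let $\theta_M$ and $\theta(f)$ be the sheaves of $C^\omega$ vector fields on $M$ and along $f$, and put $tf(\xi)=df\circ\xi$. For a finite set $S\subset f^{-1}(y)$, let
\[
R_S(f)=\bigoplus_{x\in S}\theta(f)_x\big/\big(tf(\theta_{M,x})+f^*\mathfrak m_y\cdot\theta(f)_x\big).
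\]
The germ of $f$ at $S$ is \emph{stable} if the natural map $T_yN\to R_S(f)$ is onto. This is the usual infinitesimal stability of germs, and it is the same with $C^\infty$ coefficients. We call $f$ \emph{locally stable} if all these germs are stable. Each critical point contributes a nonzero summand, so a fiber of a locally stable map contains at most $n$ critical points. We then write $R_y(f)$ for $R_S(f)$ with $S=\Sigma(f)\cap f^{-1}(y)$.

\begin{theorem}[Mather \cite{MatherII,MatherIII,MatherIV,MatherV}; see also \cite{MN} and {\cite[Theorem 0.1]{dPV}}]\label{Mather}
\leavevmode
\begin{enumerate}
\item The multijet extensions of a stable multi-germ are transverse to its contact class. Conversely, this transversality in order $n+1$ implies stability.
\item Stable $C^\omega$ multi-germs are $(n+1)$-determined. Two of them with contact equivalent branches are $C^\omega$ equivalent.
\item A proper map $f$ is $C^\infty$ stable if and only if it is locally stable. In that case, given a neighborhood $\mathcal W$ of $\id_N$, every map close enough to $f$ equals $\tau\circ f\circ\sigma^{-1}$ for $C^\infty$ diffeomorphisms $\sigma$ and $\tau$ with $\tau\in\mathcal W$.
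\end{enumerate}
\end{theorem}

We use two standard consequences. By (2), a stable multi-germ at $\{x_1,\dots,x_s\}\subset\Sigma(f)$ has a \emph{product form}. Its target is $N_1\times\dots\times N_s\times\R^c$, and its $i$-th branch is $f_i\times\id$, where $f_i$ has target $N_i$ and $T_0N_i\to R_0(f_i)$ is bijective. Next, if $f$ is stable at $p$, then by (1) the map $(\gamma,x)\mapsto\gamma\cdot j^lf(x)$, with $\gamma$ in the contact group, is a submersion at $(1,p)$. Hence:
\begin{enumerate}
\item[($\dagger$)] if $j^lf(p)$ is in the closure of a union $\mathcal B$ of contact classes, then $j^lf(x)\in\mathcal B$ for points $x$ arbitrarily near $p$.
\end{enumerate}

The following germs are understood up to $C^\omega$ equivalence and trivial unfolding. Here $Q$ is a nondegenerate quadratic form in $w\in\R^{m-n}$.

\medskip\noindent
-- \textbf{\emph{Elementary points}}: For $m<n$ these are the immersive points, with model $\R^0\to\R^{n-m}$. For $m\ge n$ they are
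\begin{align*}
\text{fold}&\colon (x,w)\mapsto x^2+Q(w),\\
\text{cusp}&\colon (x,y,w)\mapsto(x^3+yx+Q(w),y),\\
\II_{2,2}&\colon (z,a)\mapsto(z^2+a\bar z,a),\qquad (z,a)\in\C^2=\R^4,\quad m=n.
\end{align*}
The last one is the stable germ with local algebra $\R[[x,y]]/(x^2-y^2,xy)$. All these models are weighted homogeneous with positive weights, and they serve as the $f_i$ in the product form.

\medskip\noindent
-- \textbf{\emph{Shank points}}: We use this name for
\begin{align*}
\text{Whitney umbrella}&\colon(x,y)\mapsto(x^2,xy,y),\quad y\in\R^{n-m}, && m<n<2m,\\
\text{swallowtail}&\colon(x,y,z,w)\mapsto(x^4+yx^2+zx+Q(w),y,z), && m\ge n\ge3.
\end{align*}
At such a point $p$, let $D_p$ be the germ of the set of values taken at two distinct critical points near $p$. In the two models it is, respectively,
\[
\{(u,0,0):u>0\}\quad\text{and}\quad\{(-y^2/4,y,0):y<0\},
\]
multiplied by the space of trivial parameters. So $D_p$ is an open half of a unique germ $Y_p(f)$ of $C^\omega$ submanifold at $f(p)$. Its dimension $e$ is $2m-n$ or $n-2$, respectively, and $1\le e\le n-2$. At a point $f(x)=f(x')$ of $D_p$, the images of $df_x$ and $df_{x'}$ intersect exactly in the tangent space of $D_p$. The opposite open half of $Y_p(f)$, the \emph{shank}, contains no critical value of the model.

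\medskip
Theorem \ref{main} gives the analytic counterpart of Mather's nice range.

\begin{corollary}\label{nice}
Suppose that there is a proper map $M\to N$. The $C^\omega$ stable maps are dense among the proper $C^\omega$ maps $M\to N$ if and only if $n\le2$ or $n\ge2m$.
\end{corollary}

\begin{proof}
For these pairs, the $C^\infty$ stable maps are open and dense among proper $C^\infty$ maps \cite{MatherVI}. The analytic ones among them satisfy (c), and they are dense by Whitney's theorem recalled below. If $3\le n<2m$, we modify a proper map in a small ball so that it has a shank point. This point persists on an open set of proper maps, by Theorem \ref{Mather} (1) and (2). That open set contains $C^\omega$ maps, and none of them is $C^\omega$ stable.
\end{proof}

\subsection{Tools in the $C^\omega$ category}

By Grauert \cite{Grauert}, we may regard $M$ and $N$ as closed $C^\omega$ submanifolds of some $\R^L$. Let $\pi$ be the $C^\omega$ retraction of a tubular neighborhood onto $N$.

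\begin{theorem}[Whitney \cite{Whitney}, Cartan \cite{Cartan}]
The $C^\omega$ maps are dense in $C^\infty(M,N)$. Every coherent sheaf $\mathcal F$ on a $C^\omega$ manifold $X$ satisfies $H^1(X;\mathcal F)=0$ {\rm(Theorem B)}.
\end{theorem}

Thus a surjection of coherent sheaves is surjective on global sections. The next lemma is a special case of Tognoli's approximation theorem (see \cite[\S2.2]{BKOST}).

\begin{lemma}\label{interp}
Let $D\subset M$ be closed and discrete, and let $l\ge0$. Every $C^\infty$ map $h\colon M\to N$ can be approximated by $C^\omega$ maps having the same $l$-jets as $h$ on $D$.
\end{lemma}

\begin{proof}
Using $\pi$, we reduce to $N=\R$. Theorem B gives a $C^\omega$ function $h_0$ with the required jets. It also gives $C^\omega$ functions $u_1,\dots,u_m$ which vanish on $D$ and form coordinates at each point of $D$. Since $D$ is open and closed in their common zero set, Theorem B gives $u_0$ equal to $0$ on $D$ and to $1$ on the rest of that set. By a partition of unity, $h-h_0=\sum_{|\alpha|=l+1}a_\alpha u^\alpha$, where $u=(u_0,\dots,u_m)$ and the $a_\alpha$ are smooth. It remains to approximate the $a_\alpha$ by $C^\omega$ functions.
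\end{proof}

For a $C^\omega$ map $f$, put $J_f=\det(df\circ df^*)$. This is a nonnegative $C^\omega$ function with zero set $\Sigma(f)$.

Let $Z(f)$ be the set of limits in $N$ of sequences $f(x_k)$ with $x_k\in\Sigma(f)$ and $|x_k|\to\infty$. It is closed, and it is empty exactly when $f|_{\Sigma(f)}$ is proper. We obtain the same set of limits if the $x_k$ range over the open neighborhood
\[
U_f=\Big\{x: |x-x'|<1\text{ and }|f(x)-f(x')|<\tfrac1{1+|x|}\text{ for some }x'\in\Sigma(f)\Big\}
\]
of $\Sigma(f)$.

\section{Proof of Theorem \ref{main}}

\subsection{Elementary points and shank points}

The following list is indicated in \cite[\S3.3]{BKOST} on the basis of adjacency tables. We give a direct proof, valid in all dimensions.

\begin{lemma}\label{class}
If $f$ is locally stable, then every $p\in\Sigma(f)$ is elementary or lies in the closure of the set of shank points.
\end{lemma}

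\begin{proof}
If $m<n$, every non-immersive $2$-jet is a limit of jets with local algebra $\R[x]/(x^2)$, and ($\dagger$) applies.

Let $m\ge n$, and let $\mathcal B$ be the set of $4$-jets having the contact type of some $\pm x^4+Q(w)$. By ($\dagger$) and Theorem \ref{Mather} (2), it suffices to show that $j^4f(p)\in\overline{\mathcal B}$ unless $p$ is elementary. The germ of $f$ is contact equivalent to $\phi\times\id$, where
\[
\phi=(\phi_1,\dots,\phi_c)\colon(\R^k,0)\to(\R^c,0),\qquad d\phi_0=0,\qquad k=m-n+c.
\]

Suppose $c=1$. A real cubic form in two or more variables has a nontrivial zero. So, unless $p$ is a fold or a cusp,
\begin{enumerate}
\item[($*$)] the cubic part of $\phi$ vanishes at a nonzero vector in the kernel of the Hessian.
\end{enumerate}
Take this vector to be $\partial/\partial u_1$. Adding a small generic quadratic form in $u_2,\dots,u_k$, and then a small generic multiple of $u_1^4$, produces a jet in $\mathcal B$. Thus ($*$) implies that the jet is in $\overline{\mathcal B}$.

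Suppose $c\ge2$, and let $q_i$ be the quadratic part of $\phi_i$. Assume first that some nontrivial combination of $q_1,q_2$ is degenerate, or that $q_1,q_2$ have a common nontrivial real zero. After linear changes of coordinates,
\[
q_1=\mu u_1u_2+q(u_2,\dots,u_k),\qquad \mu b=0,
\]
where $b$ is the coefficient of $u_1^2$ in $q_2$. Indeed, we get $\mu=0$ in the first case and $b=0$ in the second. Let $a$ be the coefficient of $u_1^3$ in $\phi_1$. As $\mu b=0$, we can choose $(\mu_\epsilon,b_\epsilon)\to(\mu,b)$, for $\epsilon\to0^+$, with $\mu_\epsilon b_\epsilon=-a\epsilon$. Replace $\mu,b$ by these numbers, and subtract $\epsilon u_i$ from $\phi_i$ for $2\le i\le c$.

The last $c-1$ components now define a submanifold $X$ with coordinates $u_1,u_{c+1},\dots,u_k$, and the new germ has the contact type of $\phi_1|_X$. The vector $\partial/\partial u_1$ is in the kernel of the Hessian of $\phi_1|_X$. Along the $u_1$-axis of $X$ we have $u_2=(b_\epsilon/\epsilon)u_1^2+O(u_1^3)$, and $u_i=O(u_1^2)$ for all $i\ge2$. So the coefficient of $u_1^3$ in $\phi_1|_X$ is $a+\mu_\epsilon b_\epsilon/\epsilon=0$, and ($*$) holds. Letting $\epsilon\to0$ gives $j^4f(p)\in\overline{\mathcal B}$.

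In the remaining case, $(q_1,q_2)\colon\R^k\setminus0\to\R^2\setminus0$ is a submersion. By homogeneity, so is $\arg(q_1+iq_2)\colon S^{k-1}\to S^1$. For $k\ge3$ this map would lift to a real function on the sphere without critical points, which is impossible (cf.\ \cite{Calabi}). Hence $k=c=2$ and $m=n$. Every nonzero form in the pencil is indefinite, since it is joined to its negative through nondegenerate forms. We may therefore assume $q_1=u_1u_2$ and $q_2=u_1^2-u_2^2$. Since $\mathfrak m\cdot(q_1,q_2)=\mathfrak m^3$, Nakayama's lemma gives $(\phi_1,\phi_2)=(q_1,q_2)$ as ideals. So $p$ is of type $\II_{2,2}$.
\end{proof}

The next lemma says that an elementary germ, restricted to its critical set, is real fibered in the sense of \cite{KS}.

\begin{lemma}\label{real}
Let $f_\C$ be the complexification of $f$ at an elementary point $p$. Every point of $\Sigma(f_\C)$ near $p$ with a real value is real.
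\end{lemma}

\begin{proof}
The property is preserved by real coordinate changes and trivial unfoldings. It is clear for immersions and folds. For the cusp, the critical points satisfy $w=0$ and $y=-3x^2$, and their values are $(-2x^3,-3x^2)$. If $x^2$ and $x^3$ are real, then so is $x$.

The complexification of $\II_{2,2}$ is
\[
(z,z',a,a')\mapsto(z^2+az',\,z'^2+a'z,\,a,\,a'),
\]
and the real points of the source are given by $z'=\bar z$, $a'=\bar a$. A critical point with a real value satisfies
\[
a'=\bar a,\qquad 4zz'=|a|^2,\qquad z'^2+\bar az=\bar z^2+\bar a\,\overline{z'}.
\]
If $a=0$, then $z=z'=0$. Otherwise $z\ne0$ and $z'=t\bar z$ with $t=|a|^2/(4|z|^2)>0$. The last equation becomes
\[
(t-1)\big((t+1)\bar z^2-\bar az\big)=0.
\]
If the second factor vanishes, taking absolute values gives $t+1=2\sqrt t$. So $t=1$ in either case.
\end{proof}

\begin{lemma}\label{shank}
Let $f$ be locally stable and proper on $\Sigma(f)$, and suppose that it has a shank point. Then there are a shank point $p$, a connected $C^\omega$ submanifold $Y$ representing $Y_p(f)$, and a point $q\in Y\setminus\Delta(f)$.
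\end{lemma}

\begin{proof}
Take the product form at the value of a shank point, with that point in the first branch. By properness, it describes all critical points over nearby values. Take a nearby value whose $N_1$-coordinate is $0$ and whose $N_i$-coordinate is outside $\Delta(f_i)$ for each $i\ge2$. The only critical point over it is a shank point $p$. Any point $q$ on the shank close to $f(p)$ will do.
\end{proof}

\subsection{The global infinitesimal equation}

\begin{lemma}\label{solve}
Let $F\colon X\to P$ be a $C^\omega$ map satisfying {\rm(S)}. Let $\mathcal T\subset\theta_P$ be a coherent subsheaf such that $\mathcal T_y\to R_y(F)$ is onto for every $y\in P$. Then every $C^\omega$ vector field $v$ along $F$ equals $dF\circ\xi+\eta\circ F$ with $\xi\in H^0(X;\theta_X)$ and $\eta\in H^0(P;\mathcal T)$.
\end{lemma}

\begin{proof}
The coherent sheaf $\mathcal Q=\theta(F)/tF(\theta_X)$ has support $\Sigma(F)$, on which $F$ is proper with finite fibers. Hence
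\begin{equation}\label{stalk}
(F_*\mathcal Q)_y=\bigoplus_{x\in\Sigma(F)\cap F^{-1}(y)}\mathcal Q_x .
\end{equation}

We claim that $F_*\mathcal Q$ is coherent. Fix $y$, and complexify $F$ and $\mathcal Q$ near $S=\Sigma(F)\cap F^{-1}(y)$. Since $R_y(F)$ is finite dimensional, the points of $S$ are isolated in $\Sigma(F_\C)\cap F_\C^{-1}(y)$. So there are arbitrarily small complex neighborhoods $U$ of $S$ and $V$ of $y$ such that $F_\C\colon U\to V$ is a finite map on $\Sigma(F_\C)$, the support of $\mathcal Q_\C$. By the finite mapping theorem \cite{GR}, the sheaf $(F_\C)_*\mathcal Q_\C$ is coherent on $V$.

Take $U$ and $V$ small. By properness, all real critical points over $V\cap P$ lie in $U$. By Lemmas \ref{class} and \ref{real}, all complex critical points in $U$ over $V\cap P$ are real. Comparing \eqref{stalk} with its complex analogue, we see that the restriction map
\[
\big((F_\C)_*\mathcal Q_\C\big)\big|_{V\cap P}\longrightarrow (F_*\mathcal Q)|_{V\cap P}\otimes_\R\C
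\]
is bijective on stalks. The right side is therefore locally finitely presented over $\mathcal O_P\otimes\C$, and hence over $\mathcal O_P$. Its direct summand $F_*\mathcal Q$ is coherent, as claimed.

By \eqref{stalk}, we have $(F_*\mathcal Q)_y/\mathfrak m_y(F_*\mathcal Q)_y=R_y(F)$. So $\mathcal T\to F_*\mathcal Q$ is onto by Nakayama's lemma. Theorem B on $P$ gives $\eta\in H^0(P;\mathcal T)$ such that $v-\eta\circ F$ is a section of the sheaf $tF(\theta_X)$. Theorem B on $X$ then gives $\xi$.
\end{proof}

\begin{proposition}\label{inf}
For any $C^\omega$ map $f$, conditions {\rm(b)} and {\rm(S)} are equivalent.
\end{proposition}

\begin{proof}
Lemma \ref{solve} with $\mathcal T=\theta_N$ shows that (S) implies (b).

Assume (b). Global $C^\omega$ vector fields along $f$ realize all finite jets on finite sets. Thus the infinitesimal equation of each multi-germ is solvable to every finite order. This is the transversality in Theorem \ref{Mather} (1), so $f$ is locally stable.

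Suppose that $x_k\in\Sigma(f)$ are distinct, $|x_k|\to\infty$, and $f(x_k)$ converges. Take unit covectors $\ell_k$ annihilating the image of $df_{x_k}$. By Theorem B there is a $C^\omega$ field $v$ along $f$ with $\ell_k(v(x_k))=k$. Then (b) gives $|\eta(f(x_k))|\ge k$, which is absurd. So $f|_{\Sigma(f)}$ is proper.

Finally, suppose that there is a shank point, and take $p,Y,q$ from Lemma \ref{shank}. We place a pole on the shank, as in the known counterexamples to analytic extension from non-coherent sets (cf.\ \cite{FG}). Put $\delta(y)=|y-q|^2$, and take a $C^\omega$ vector field $\zeta$ on $N$ with $\zeta(q)\notin T_qY$. Since $q\notin\Delta(f)$, the field
\[
v=\frac{\zeta\circ f}{\delta\circ f+J_f}
\]
is analytic on $M$. Write $v=df\circ\xi+\eta\circ f$. For each $x\in\Sigma(f)$, the vector $(\zeta-\delta\eta)(f(x))$ is in the image of $df_x$. Hence $\zeta-\delta\eta$ is tangent to $Y$ along $D_p$, and along all of $Y$ by analytic continuation. At $q$ this contradicts the choice of $\zeta$.
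\end{proof}

\subsection{Sufficient condition for $C^\omega$ stability}

\begin{proposition}\label{suff}
A proper $C^\omega$ map $f$ satisfying {\rm(S)} is $C^\omega$ stable.
\end{proposition}

\begin{proof}
We first construct a hypersurface which will keep integral curves from escaping to infinity. Put $K_y(f)=\ker(T_yN\to R_y(f))$. This space contains the value at $y$ of every vector field which lifts near the critical points over $y$. Moreover $K_{\tau(y)}(\tau\circ f\circ\sigma^{-1})=d\tau(K_y(f))$ for $C^\infty$ diffeomorphisms $\sigma,\tau$.

Consider the product form at any point of $N$. Its factors are elementary by Lemma \ref{class}, so the constant fields along $\R^c$ and the weighted Euler fields of the $N_i$ all lift. Therefore $K_y(f)=0\times\R^c$ for $y\in0\times\R^c$, while $K_y(f)$ strictly contains $0\times\R^c$ at all other nearby points. Two facts follow. Each set $\{y:\dim K_y(f)=c\}$ is a submanifold with tangent spaces $K_y(f)$, and
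\[
\Omega=\{\ell\in T_y^*N: y\in N,\ \ell|_{K_y(f)}\ne0\}
\]
is open in $T^*N$.

Apply Sard's theorem to $\rho(y)=|y|^2$ on these submanifolds. We get numbers $c_j\to\infty$ such that $d\rho\in\Omega$ along $H=\bigcup_j\rho^{-1}(c_j)$. In particular $H$ is a closed nonsingular hypersurface, possibly empty. The set
\[
\mathcal W=\{\tau: d(\rho\circ\tau)_y\in\Omega\text{ whenever }\tau(y)\in H\}
\]
is defined by an open condition on $1$-jets, and it contains $\id_N$.

Now let $g$ be a $C^\omega$ map close to $f$, and put $f_t=\pi(f+t(g-f))$ for $t\in I=(-1,2)$. If $g$ is close enough, then for all $t\in I$ we have $|f_t-f|<1$, and Theorem \ref{Mather} (3) applies to $f_t$ with this $\mathcal W$. Hence $f_t$ satisfies (S), and $K_y(f_t)\not\subset T_yH$ for $y\in H$. The latter means that
\begin{equation}\label{wall}
T_yH\to R_y(f_t)\quad\text{is onto for all }y\in H.
\end{equation}

The $C^\omega$ map $F(x,t)=(f_t(x),t)$ from $M\times I$ to $N\times I$ is proper. We have $R_{(y,t)}(F)\cong R_y(f_t)$, compatibly with the maps from $T_yN$. The germs of $F$ unfold stable germs, so they are trivial unfoldings. Thus $F$ satisfies (S). Let $\mathcal T$ be the locally free sheaf of vector fields on $N\times I$ which are annihilated by $dt$ and tangent to $H\times I$. By \eqref{wall} and the local stability of $f_t$, Lemma \ref{solve} applies to $\mathcal T$. Taking $v=\partial_t\circ F$, we obtain $C^\omega$ fields $\xi$ and $\eta$, with $\eta$ a section of $\mathcal T$, such that
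\[
dF\circ\xi=(\partial_t-\eta)\circ F .
\]

Both $\xi$ and $\partial_t-\eta$ have $t$-component $1$. An integral curve of $\partial_t-\eta$ cannot cross $H\times I$, so its $N$-component stays in a compact set $\{\rho\le c_j\}$. It is therefore defined for all $t\in I$. Since $F$ is proper, the same holds for the integral curves of $\xi$. The two flows from $t=0$ to $t=1$ give $C^\omega$ diffeomorphisms $\sigma$ and $\tau$ with $g\circ\sigma=\tau\circ f$.
\end{proof}

\subsection{Necessary condition for $C^\omega$ stability}

\begin{lemma}\label{local}
Every $C^\omega$ stable map $f$ is locally stable.
\end{lemma}

\begin{proof}
Let $S$ consist of $s$ points of a fiber, and let $W$ be the contact class of the multijet of order $n+1$ of $f$ at $S$. Consider $g_P=\pi(f+\epsilon P)$, where $P$ ranges over the open unit ball in the space of polynomial maps $\R^L\to\R^L$ of degree at most $s(n+2)$. By Whitney's theorem, we can choose a positive $C^\omega$ function $\epsilon$ on $M$ so close to $0$ that all $g_P$ are defined and $C^\omega$ equivalent to $f$.

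These polynomials interpolate arbitrary $(n+1)$-jets at any $s$ distinct points. So the multijet extension of the family is a submersion, and by Sard's theorem that of some $g_P$ is transverse to $W$. Since $W$ is invariant under equivalence, the multijet extension of $f$ is transverse to $W$ too. Now apply Theorem \ref{Mather} (1).
\end{proof}

\begin{proposition}\label{moduli}
Let $f$ be locally stable and proper on $\Sigma(f)$, and suppose that it has a shank point. Then every neighborhood of $f$ meets continuum many $C^\omega$ equivalence classes.
\end{proposition}

\begin{proof}
\emph{Step 1: a countable invariant.} Put $s=n^2+1$. A \emph{configuration} is an isomorphism class of tuples $(V;V_1,\dots,V_s)$, where $V$ is an $n$-dimensional real vector space and the $V_i$ are $e$-dimensional subspaces with $\bigcap V_i=0$. For $V=\R^n$, these tuples form a manifold of dimension $se(n-e)>\dim GL_n(\R)$. Near an orbit of maximal dimension, the orbits form a foliation of positive codimension, and each orbit meets a transversal in a countable set. Hence there are continuum many configurations.

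Let $\mathcal G$ be the space of all germs of $e$-dimensional $C^\omega$ submanifolds of $N$. A basic open set consists of the germs of one submanifold at all its points. By the identity theorem, $\mathcal G$ is a Hausdorff manifold. It is immersed in $N$, so it carries a Riemannian metric, and each of its components is second countable.

For a $C^\omega$ map $g\colon M\to N$, let $\mathcal G(g)$ be the union of the components containing $Y_p(g)$ for some shank point $p$ of $g$. By the normal forms, this component is a locally constant function of the shank point. So $\mathcal G(g)$ is covered by the germs of countably many submanifolds $Y_j$. Let $\mathcal C(g)$ be the set of configurations of the form
\[
(T_yN;T_yY_{j_1},\dots,T_yY_{j_s}),\qquad y\in Y_{j_1}\cap\dots\cap Y_{j_s}.
\]
It depends only on $\mathcal G(g)$, and it is invariant under $C^\omega$ equivalence. When the tangent spaces have zero intersection, $y$ is isolated in $Y_{j_1}\cap\dots\cap Y_{j_s}$. Hence $\mathcal C(g)$ is countable. It now suffices to show that any given configuration belongs to $\mathcal C(g)$ for $C^\omega$ maps $g$ arbitrarily near $f$.

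\smallskip
\emph{Step 2: bending the shank.} Take $p,Y,q$ from Lemma \ref{shank}, and a closed coordinate ball $B$ around $q$ disjoint from the closed set $\Delta(f)$. Represent the given configuration by subspaces $V_i\subset T_qN$. Choose a smooth embedded arc $\gamma\subset Y$ from $f(p)$ to $q$, and distinct points $q_1,\dots,q_s\in\gamma\cap\operatorname{int}B$.

There is a $C^\infty$ map $\phi\colon N\to N$, equal to the identity outside a compact subset of $\operatorname{int}B$, such that
\[
\phi(q_i)=q,\qquad d\phi(T_{q_i}Y)=V_i .
\]
The $1$-jets which are not injective on $TY$ have codimension $n-e+1\ge2$. After a small perturbation in $\operatorname{int}B$ away from the $q_i$, the map $\phi|_Y$ is therefore immersive at every point of $\gamma$.

By Lemma \ref{interp}, approximate $\phi$ by a $C^\omega$ map $\Phi$ with the same $1$-jets at the $q_i$. Then $\Phi$ is a local diffeomorphism at $f(p)$, and $\Phi|_Y$ is immersive along $\gamma$. The images under $\Phi$ of the germs of $Y$ along $\gamma$ form a path in $\mathcal G$. This path starts at $\Phi(Y_p(f))$ and passes through $s$ germs at $q$ with tangent spaces $V_1,\dots,V_s$.

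\smallskip
\emph{Step 3: perturbing $f$.} Choose a closed neighborhood $A$ of $\Sigma(f)$ contained in $U_f\setminus f^{-1}(B)$. Then $f|_A$ is proper. Let $\chi$ be a $C^\infty$ function supported in $A$ and equal to $1$ near $\Sigma(f)$. We can write $\chi=1-\lambda_0J_f^{n+1}$ with $\lambda_0$ smooth. Since $f|_A$ is proper, the $\R^L$-valued map
\[
\chi\cdot(\Phi\circ f-f)=\chi\cdot\big((\Phi-\phi)\circ f\big)
\]
is as close to $0$ as we wish when $\Phi$ is close to $\phi$. Fix such a $\Phi$, and then approximate $\lambda_0$ by a $C^\omega$ function $\lambda$. In this way
\[
g=\pi\big(f+(1-\lambda J_f^{n+1})(\Phi\circ f-f)\big)
\]
is a $C^\omega$ map in any prescribed neighborhood of $f$. (If $m<n$, it is simply $\Phi\circ f$.)

The maps $g$ and $\Phi\circ f$ have the same $(n+1)$-jet at every point of $\Sigma(f)$. So $p$ is a shank point of $g$, by Theorem \ref{Mather} (2). Moreover $\Sigma(f)\subset\Sigma(g)$, and $g=\Phi\circ f$ on $\Sigma(f)$. Hence $Y_p(g)$ contains $\Phi(D_p)$, and therefore $Y_p(g)=\Phi(Y_p(f))$. By Step 2, the given configuration belongs to $\mathcal C(g)$.
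\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For proper $f$, conditions (c), (d) and (S) are equivalent by Theorem \ref{Mather} (3) and Lemma \ref{class}. They are equivalent to (b) by Proposition \ref{inf}, and they imply (a) by Proposition \ref{suff}. Lemma \ref{local} and Proposition \ref{moduli} give the converse and the last assertion.

Finally, let $f$ be $C^\omega$ stable and $f=\tau\circ g\circ\sigma$, where $g$ is analytic and $\sigma,\tau$ are $C^\infty$ diffeomorphisms. Approximate them by $C^\omega$ diffeomorphisms $\sigma',\tau'$. Composition of proper maps is continuous \cite{MatherII}, so $\tau'\circ g\circ\sigma'$ is close to $f$. It is thus $C^\omega$ equivalent to $f$, and so is $g$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\subsection{Properness on the critical set}

For $n=1$ we need a version of G.~Hector's lemma on analytic diffeomorphisms preserving a Cantor set (see \cite{Ghys}). We include a proof.

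\begin{lemma}\label{Hector}
Let $E$ be a closed, nowhere dense, non-discrete subset of a connected $C^\omega$ curve. The group $G$ of $C^\omega$ diffeomorphisms of the curve preserving $E$ is countable.
\end{lemma}

\begin{proof}
The endpoints of the complementary intervals of the derived set of $E$ form a nonempty countable $G$-invariant set. Fix such an endpoint. The orientation preserving elements fixing it form a subgroup $G_0$ of countable index. Choose a coordinate in which this point is $0$ and $E$ accumulates at $0$ from the right.

Let $\alpha\in G_0$ be nontrivial. Replacing it by its inverse if necessary, we have $0<\alpha(u)<u$ on some $(0,\epsilon]$. Take a complementary interval $(b,b')$ of $E$ with $0<b<b'<\epsilon$, and put $b_k=\alpha^k(b)$, $b_k'=\alpha^k(b')$. The iterates of $[\alpha(b),b']$ have finite total length, and $\log\alpha'$ is Lipschitz on $[0,\epsilon]$. So the $\alpha^k$ have uniformly bounded distortion on $[\alpha(b),b']$. This gives a constant $c>0$ with
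\[
b_k'-b_k\ge c\,(b_k-\alpha(b_k))\quad\text{for all }k.
\]

Suppose that $\beta\in G_0$ and that $\beta-\id$ vanishes at $0$ to higher order than $\alpha-\id$. Then $|\beta^{\pm1}(b_k)-b_k|<b_k'-b_k$ for large $k$. Neither of the points $\beta^{\pm1}(b_k)\in E$ lies in $(b_k,b_k')$, so $\beta(b_k)=b_k$. As $b_k\to0$, we get $\beta=\id$.

Thus all nontrivial elements of $G_0$ have the same order of contact with the identity. A commutator has higher order of contact, so $G_0$ is abelian. An element of $G_0$ fixing $b$ then fixes all $b_k$, and is trivial. The orbit of $b$ consists of endpoints of complementary intervals of $E$, so $G_0$ is countable.
\end{proof}

\begin{proposition}\label{proper}
If $f$ is $C^\omega$ stable, then $f|_{\Sigma(f)}$ is proper.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, $f$ is locally stable. Suppose that $Z=Z(f)$ contains a point $y$. Take a basic neighborhood $\mathcal U$ of $f$, of order $r\ge2$, whose $C^\omega$ members are equivalent to $f$. Shrink it so that each $g\in\mathcal U$ satisfies $\Sigma(g)\subset U_f$ and $|g(x)-f(x)|<1/(1+|x|)$. Then $Z(g)\subset Z$ for $g\in\mathcal U$.

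We can \emph{move the value} of a critical point to any sufficiently near point while staying in $\mathcal U$ and keeping the point critical. To do so, compose with a small translation in a chart of $N$, and cut off in a given neighborhood of the critical point. Since $\mathcal U$ is basic, modifications supported in a locally finite family of disjoint compact sets can be made simultaneously.

\smallskip
\emph{Step 1: $Z$ is nowhere dense.} Otherwise $Z$ contains a nonempty open set $B_0$. Choose successively critical points $x_1,\dots,x_{n+1}$ with disjoint compact neighborhoods, and open sets $B_i$ with $f(x_i)\in B_i\subset B_{i-1}$, such that the value of $x_i$ can be moved to any point of $B_i$. Move all these values to one point of $B_{n+1}$, and apply Lemma \ref{interp}. We get a $C^\omega$ map in $\mathcal U$ with $n+1$ critical points in one fiber. It cannot be equivalent to $f$.

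\smallskip
\emph{Step 2: the case $n=1$.} Here $f$ is a Morse function with distinct critical values. Let $N_0$ be the component of $y$ in $N$. Take a critical point $p$ with $f(p)\in N_0$, and put $\Delta'=\Delta(f)\setminus\{f(p)\}$. We may assume that the members of $\mathcal U$ have exactly one critical point in each of a family of disjoint balls centered at the points of $\Sigma(f)$, and no others.

Move the value of $p$, and interpolate $1$-jets on $\Sigma(f)$ by Lemma \ref{interp}. For each $t\notin\Delta'$ near $f(p)$, this gives a $C^\omega$ map in $\mathcal U$ with critical value set $\Delta'\cup\{t\}$. So there is a $C^\omega$ diffeomorphism $\tau_t$ with $\tau_t(\Delta(f))=\Delta'\cup\{t\}$.

As $\Delta(f)$ is countable, $\tau_t^{-1}(t)$ is constant on an uncountable set of parameters. For $t,t_0$ in this set, $\tau_t\circ\tau_{t_0}^{-1}$ preserves $\Delta'$ and sends $t_0$ to $t$. We obtain uncountably many diffeomorphisms of $N_0$ preserving $E=\overline{\Delta'}\cap N_0$. But $E$ accumulates at $y$, and $E\subset\Delta(f)\cup Z$ is nowhere dense by Step 1. This contradicts Lemma \ref{Hector}.

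\smallskip
\emph{Step 3: the case $n\ge2$.} Let $\Sigma^\circ(g)$ be the set of immersive points of $g$ if $m<n$, and the set of fold points if $m\ge n$. At $x\in\Sigma^\circ(g)$, the map $g$ embeds the germ of $\Sigma(g)$ onto a submanifold germ of dimension $d=\min(m,n-1)$, where $1\le d<n$. Let $s_g(x)$ be its $(r+1)$-jet, a point of the manifold of $(r+1)$-jets of $d$-dimensional submanifolds of $N$. It is continuous in $x$, and it depends only on $j^{r+2}g(x)$.

For $\epsilon>0$, let $A(\epsilon)$ be the set of $x\in\Sigma(f)$ such that
\begin{enumerate}
\item[(i)] $|f(x)|\le1/\epsilon$ and $\dist(f(x),Z)\ge\epsilon$;
\item[(ii)] the component of $x$ in $\{x'\in\Sigma(f):|f(x')-f(x)|<\epsilon\}$ lies in $\Sigma^\circ(f)$.
\end{enumerate}
Its closure is compact by (i). The closure lies in $\Sigma^\circ(f)$ by (ii), because the analytic set $\Sigma(f)$ is locally connected.

By ($\dagger$), $\Sigma^\circ(f)$ is dense in $\Sigma(f)$. So we can choose distinct $x_k\in\Sigma^\circ(f)$ with $|x_k|\to\infty$ and $f(x_k)\to y$. Choose a locally finite family of disjoint compact neighborhoods $U_k$ of the $x_k$, and numbers $0<\epsilon_k<1/k$, such that $g=f$ satisfies
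\begin{equation}\label{sheet}
\Sigma(g)\cap U_k\subset\Sigma^\circ(g),\qquad |g-f(x_k)|>2\epsilon_k\ \text{ on }\Sigma(g)\cap\partial U_k .
\end{equation}
These are open conditions on $2$-jets, so we may assume them for all $g\in\mathcal U$. Using Step 1, move the values of the $x_k$ to get a smooth $h\in\mathcal U$ with
\[
x_k\in\Sigma(h),\qquad y_k:=h(x_k)\notin Z,\qquad |y_k-f(x_k)|<\epsilon_k .
\]
Put $\delta_k=\min(\epsilon_k,\dist(y_k,Z))$.

Let $(\Lambda_k)$ be an increasing sequence of compact sets whose interiors cover the manifold of invertible $(r+1)$-jets from $N$ to $N$. Let $C_k$ be the set of all images of the jets $s_f(x)$, $x\in\overline{A(\delta_k/k)}$, under elements of $\Lambda_k$ with source $f(x)$. This set is compact.

We can arrange that $s_h(x_k)\notin C_k$ for all $k$. Take a chart centered at $y_k$ in which the submanifold germ is $\R^d\times0$. Add to the last component $h_n$ the function $\chi\cdot\lambda h_1^{r+1}\beta(\lambda^2h_1)$. Here $\chi$ is a bump function with small support in $U_k$, equal to $1$ near $x_k$, and $\beta$ is a bump function on $\R$, equal to $1$ near $0$. As $\lambda\to\infty$, the $C^r$ norm of this perturbation is $O(1/\lambda)$. The submanifold germ becomes the graph of $\lambda u_1^{r+1}$, whose $(r+1)$-jet leaves $C_k$. Lemma \ref{interp} now gives a $C^\omega$ map $g\in\mathcal U$ with
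\[
x_k\in\Sigma^\circ(g),\qquad g(x_k)=y_k,\qquad s_g(x_k)\notin C_k\quad\text{for all }k.
\]

Write $g=\tau\circ f\circ\sigma^{-1}$ and $x_k'=\sigma^{-1}(x_k)$. Then $f(x_k')\to\tau^{-1}(y)$. So for large $k$, the jet $j^{r+1}\tau(f(x_k'))$ is in $\Lambda_k$, and $\tau$ maps the open ball in $N$ of radius $\delta_k/k$ about $f(x_k')$ into the open ball $B_k$ of radius $\delta_k$ about $y_k$. The ball $B_k$ misses $Z$, which contains $Z(g)=\tau(Z)$. By \eqref{sheet}, the component of $x_k$ in $\Sigma(g)\cap g^{-1}(B_k)$ lies in $U_k$, and hence in $\Sigma^\circ(g)$. These two facts give $x_k'\in A(\delta_k/k)$ for large $k$. Then $s_g(x_k)\in C_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{local} and Propositions \ref{proper} and \ref{moduli} show that (a) implies (S). By Proposition \ref{inf}, (S) is equivalent to (b). If $m<n$, Lemma \ref{class} shows that (S) describes the proper locally stable immersions, that is, the proper immersions with normal crossings. These are $C^\omega$ stable by Proposition \ref{suff}.
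\end{proof}

\subsection{Remark on non-proper maps}\label{remark}

The function $e^{-x^2}\sin x$ on $\R$ is $C^\infty$ stable \cite{Hayano}. Its critical values accumulate at $0$, so it is not $C^\omega$ stable by Theorem \ref{main2}.

Properness cannot be dropped from Proposition \ref{suff}, even for $C^\infty$ stable functions. Put
\[
C=\{1\}\cup\{1+1/k:k\ge1\},\qquad M=\R^m\setminus\{(\sqrt c,0,\dots,0):c\in C\},
\]
and let $f\colon M\to\R$ be given by $f(x)=|x|^2$. This function satisfies (S). It is a Morse function which is proper over a neighborhood of its only critical value, so it is $C^\infty$ stable by \cite[Theorem 1.1]{Hayano}.

For every $g$ near $f$, the set of values at which $g$ is not proper is $C$. Hence a $C^\omega$ equivalence $g=\tau\circ f\circ\sigma^{-1}$ forces $\tau(C)=C$. Then $\tau$ fixes $1$ and is increasing, so it fixes $C$ pointwise, and $\tau=\id$ by analyticity. But the critical value of $f$ can be moved by arbitrarily small $C^\omega$ perturbations. So $f$ is not $C^\omega$ stable.

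A characterization of the non-proper $C^\omega$ stable maps with $m\ge n$ must therefore involve an analytic condition at infinity. We do not give one here.

\end{document}
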